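\documentclass[aps,11pt]{revtex4}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Sharp mode stability criterion for dilaton-Euler-Heisenberg black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically which ghost-free, asymptotically flat dilaton-Euler-Heisenberg (dEH) black holes are mode stable. All multipoles, all overtones and both parity sectors are covered. The answer depends on one number,
$\lambda_h=6\zeta Q_m^2(3+4e^{2\phi_h}+3e^{4\phi_h})/r_h^4$,
where $Q_m$ is the magnetic charge and $\zeta=\alpha-\beta$ is the difference of the Euler-Heisenberg couplings. The absence of ghosts requires $\lambda_h<3$. For $\lambda_h\le1$, which includes every black hole with $\zeta\le0$, all quasinormal modes of nonzero frequency are damped. For $1<\lambda_h<3$ the Type II sector has purely growing modes at every large multipole $\ell$, with growth rate asymptotically proportional to $\ell$. Near the ghost boundary the dipole and the quadrupole grow as well. In particular, the black hole with $\zeta=M^2$ and $Q_m=0.6M$, whose Schwarzschild-connected modes are known to be damped, is unstable at every $\ell\ge2$. The stability proof combines a linearized inverse mean curvature foliation with two Hardy inequalities.
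\end{abstract}

\maketitle

\section{Introduction}

Vacuum polarization adds terms quartic in the field strength to the Maxwell Lagrangian~\cite{EH}. Bakopoulos \textit{et al.}~\cite{Bak} coupled such terms to a dilaton and found an exact magnetic black hole, the dilaton-Euler-Heisenberg (dEH) solution. It deforms the GMGHS black hole~\cite{GMGHS} by a single coupling $\zeta$.

Its stability has been studied mainly through individual quasinormal modes (QNMs). Radial perturbations were examined in Ref.~\cite{Bak}, and metric-dilaton perturbations in Ref.~\cite{Polar}. Li, Myung, Zou and Wang~\cite{TypeII} treated the coupled Type II sector, which contains the polar metric, dilaton and axial electromagnetic perturbations. They found numerically that the fundamental $\ell=1,2$ branches are damped throughout the ghost-free region, and took this as evidence of stability. Wang \textit{et al.}~\cite{TypeI} found the same behavior for the fundamental $\ell=1,2,3$ branches of the complementary Type I sector. They also noted that the squared angular speed of the Type II photon is negative near the horizon in part of the ghost-free region, and located the boundary of that part. The anti-de Sitter solution was studied numerically in Ref.~\cite{AdS}.

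Analytic results exist for neighboring theories. Sufficient conditions for stability are known for nonlinear electrodynamics without a scalar~\cite{MS,NYS}. Master equations are known for a scalar coupled to linear electrodynamics~\cite{JRR}, and the mode stability of Gibbons-Maeda black holes was analyzed in Ref.~\cite{PRW}. With both a scalar and nonlinear electrodynamics, local no-ghost and gradient conditions have been derived~\cite{GR,DT}, and a negative squared angular speed is known to signal a short-wavelength instability~\cite{DT}. Local conditions do not exclude growing modes at finite $\ell$. For the dEH black hole this is a real issue, because the dilaton-photon mixing makes the potential indefinite near the horizon before the angular speed vanishes.

In this work we prove a necessary and sufficient criterion. A ghost-free dEH black hole is mode stable if and only if
\begin{equation}
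 r_h^4\ \ge\ 6\zeta Q_m^2\left(3+4e^{2\phi_h}+3e^{4\phi_h}\right).
 \label{criterion}
\end{equation}
Apart from the case of equality, this is the local angular condition of Ref.~\cite{TypeI}. Our main result is that it is sufficient for the full coupled system, at every multipole and overtone. When it fails we prove that growing modes exist and find their asymptotic growth rate. We also show that the instability reaches $\ell=1,2$ inside the domain scanned in Ref.~\cite{TypeII}. The proofs use two established ideas: Geroch's inverse mean curvature foliation~\cite{Geroch}, and the $S$-deformation of a potential~\cite{IK}. The link between stability and the second variation of the mass is explained in Ref.~\cite{HW}.

Section~\ref{sec2} describes the background, and Sec.~\ref{sec3} reduces the perturbations to symmetric master systems. Section~\ref{sec4} sets up the spectral criterion and the energy bound. The theorems are stated and proved in Sec.~\ref{sec5} and discussed in Sec.~\ref{sec6}. Appendix~\ref{appA} derives the second-order action, and Appendix~\ref{appB} checks four polynomial inequalities.

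\section{Black hole solutions with ghost-free region}
\label{sec2}

With $\mathcal F=F_{\mu\nu}F^{\mu\nu}$ and $\zeta=\alpha-\beta$, the action of Ref.~\cite{Bak} can be written as
\begin{equation}
 S=\frac1{16\pi}\int d^4x\sqrt{-g}\left\{R-2(\nabla\phi)^2-e^{-2\phi}\mathcal F
 -f(\phi)\left[\zeta\mathcal F^2+\frac\alpha2(F_{\mu\nu}\tilde F^{\mu\nu})^2\right]\right\},
 \label{action}
\end{equation}
where $f=-3\cosh2\phi-2$. We take $M>0$ and $Q_m\ne0$, and put $q=Q_m^2/M$ and $\sigma=\rho-q$. The dEH solution is
\begin{gather}
 ds^2=-A\,dt^2+\frac{d\rho^2}{A}+r^2\Omega_{IJ}d\theta^Id\theta^J,\qquad
 A=1-\frac{2M}\rho-\frac{2\zeta Q_m^4}{r^6},\qquad r^2=\rho\sigma,\nonumber\\
 y\equiv e^{-2\phi}=\frac\sigma\rho,\qquad F=Q_m\varepsilon .
\end{gather}
Here $\Omega_{IJ}$ and $\varepsilon$ are the metric and area form of the unit sphere. We assume that there is an outer horizon $\rho_h>q$, which may be degenerate. A subscript $h$ denotes a horizon value, and a prime denotes $d/d\rho$.

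We use the abbreviations
\begin{gather}
 \Delta=r^2A,\qquad \hat A=\frac Ay=\frac{\Delta}{\sigma^2},\qquad
 v=\frac{r'}r=\frac{1+y}{2\sigma},\qquad x=\frac{\sigma_h}\sigma,\qquad s=\frac{Q_m^2}{\rho^2},\nonumber\\
 c=3+4y+3y^2,\qquad j=\frac{6\zeta Q_m^2}{\sigma^4},\qquad \lambda=jc .
\end{gather}
Note that $\phi'=-(1-y)/(2\sigma)$ and $\sigma y'=y(1-y)$. The criterion~\eqref{criterion} reads $\lambda_h\le1$.

A magnetic field of strength $b$ has energy density $U/8\pi$, where $U(\phi,b)=e^{-2\phi}b^2+2\zeta f b^4$. Let $W=U_b/2b$. On the background $b=Q_m/r^2$, and
\begin{equation}
 r^2U=s\left(1-\frac\lambda6\right),\qquad
 W=y\left(1-\frac\lambda3\right),\qquad
 w\equiv\frac{Q_m^2W}{r^2}=s\left(1-\frac\lambda3\right).
\end{equation}
For $\delta b=bu$ and $\delta\phi=\chi$, the second-order part of $r^2U$ is $s\mathcal Q$, with
\begin{equation}
 \mathcal Q=(1-\lambda)u^2-4\left[1+j(1-y^2)\right]u\chi+\left[2-j(1+y^2)\right]\chi^2 .
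 \label{Q}
\end{equation}
Direct substitution gives the background identities
\begin{gather}
 (r^2v)'=r^2(v^2-\phi'^2),\qquad (r^2\phi')'=0,\qquad 2(\Delta\phi')'=r^2U_\phi,\nonumber\\
 (\Delta v)'=1-r^2U,\qquad (r^2A')'=4w-2r^2U=s(2-\lambda).
 \label{bg}
\end{gather}

The kinetic coefficient of a tangential electric field is $W$. That of a radial electric field is
\begin{equation}
 Z=W-4\alpha fb^2=y\left(1+\frac{2\beta Q_m^2c}{\sigma^4}\right).
\end{equation}
We call the black hole ghost-free if $W_h>0$ and $Z_h>0$. The first condition is $\lambda_h<3$. It defines the ghost-free region of Ref.~\cite{TypeII} and is assumed from now on. The second condition~\cite{TypeI} matters only for Type I, and follows from the first if $\alpha\ge0$.

For the multipole $\ell$ we define
\begin{equation}
 \Lambda=\ell(\ell+1),\qquad \mu=\Lambda-2,\qquad m=2\Delta v-r^2A',\qquad D=\Lambda-vm .
\end{equation}

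\begin{lemma}\label{lem1}
The following hold for $\rho\ge\rho_h$.

(a) The function $\delta=\sigma c'/c$ obeys $0\le\delta\le\min(1,4y/3)$. Hence $c/\sigma^4$ decreases, $W>0$, and $Z>0$ if $Z_h>0$.

(b) $q<2M$, $\hat A\le1$ and $A'\ge0$.

(c) $D\ge\mu+2x$. In particular $D>0$ for $\ell\ge1$.

(d) If $\zeta\ge0$, then $s\le(1-y)/2$ and $\hat A\ge1-x$.

(e) If $\zeta\le0$, then $s(2+|j|)\le2$.
\end{lemma}

\begin{proof}
Part (a) follows from $\delta=y(1-y)(4+6y)/c$ and $0<y<1$.

If $\zeta\ge0$, then $\rho_h\ge2M$, so $s=(1-y)M/\rho\le(1-y)/2$. For either sign of $\zeta$ we have $\hat A=1-(2M-q)/\sigma-js/3$. The horizon condition gives $(2M-q)/\sigma_h=1-j_hs_h/3$. This is positive, since $j_h<1$ and $s_h<1/2$ when $\zeta>0$. It follows that
\begin{equation}
 \hat A=1-x+\tfrac13j_hx\,(s_h-sx^3),
 \label{Ahat}
\end{equation}
where the last term has the sign of $\zeta$. The two expressions for $\hat A$ give (d) and $\hat A\le1$. The bound $A'\ge0$ is evident for $\zeta\ge0$, and for $\zeta<0$ it follows from the last identity in \eqref{bg}.

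By \eqref{bg}, $m'=2-4w<2$, and $m_h\le0$. Thus $m\le2(\sigma-\sigma_h)$. Together with $0<v<1/\sigma$ this gives (c).

Finally, $1-r^2U=r^2vA'\ge0$ at the horizon. For $\zeta\le0$ the function $r^2U=s(1+|\lambda|/6)$ decreases outward, and $|\lambda|\ge3|j|$. This gives (e).
\end{proof}

For $\zeta>0$ the level curves of $\lambda_h$ have the parametric form
\begin{equation}
 \frac{\rho_h}M=2+\frac{\lambda_hy_h(1-y_h)}{3c_h},\qquad
 \frac{Q_m^2}{M^2}=(1-y_h)\frac{\rho_h}M,\qquad
 \frac\zeta{M^2}=\frac{\lambda_hy_h^4}{6(1-y_h)c_h}\left(\frac{\rho_h}M\right)^3 .
 \label{param}
\end{equation}
At fixed $\lambda_h\in(0,3]$ we have $|\partial\rho_h/\partial y_h|\le M/3$, and the last expression increases from $0$ to $\infty$ with $y_h$. So at fixed $M$ and $\zeta>0$, each such value of $\lambda_h$ occurs at exactly one $|Q_m|$. Therefore $\lambda_h$ increases with the charge. It reaches $1$ at a charge $Q_s$, and reaches $3$ at the ghost boundary $Q_c$.

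\section{Coupled perturbation equations}
\label{sec3}

Let $Y$ be a real, unit-normalized spherical harmonic, let $\hat\nabla$ be the derivative on the unit sphere, and let $Y_{IJ}=\hat\nabla_I\hat\nabla_JY+\frac\Lambda2\Omega_{IJ}Y$. We write a Type II perturbation as
\begin{gather}
 ds^2=-\mathcal A(1+aY)^2dt^2+\frac{(d\rho+pY\,dt)^2}{\mathcal A}
 +\gamma_{IJ}(d\theta^I+X^Id\rho)(d\theta^J+X^Jd\rho),\nonumber\\
 \mathcal A=A(1-2\nu Y),\qquad X^I=\frac\kappa\Lambda\hat\nabla^IY,\qquad
 \gamma_{IJ}=r^2\Omega_{IK}\left[\exp\left(-\frac{2\psi}\Lambda Y^{\cdot}{}_{\cdot}\right)\right]^K{}_J,\label{ansatz}\\
 \delta\phi=\chi Y,\qquad \delta F=Q_m\,d(\iota_\Xi\varepsilon),\qquad \Xi^I=-\frac u\Lambda\hat\nabla^IY,\nonumber
\end{gather}
where $Y^{\cdot}{}_{\cdot}$ is the matrix $Y^I{}_J$. The amplitudes depend on $t$ and $\rho$. For $\ell=1$ the amplitude $\psi$ is absent, and for $\ell=0$ so are $\kappa$ and $u$.

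For $\ell\ge1$, we have used an angular diffeomorphism to keep the area element of $\gamma$ unperturbed, and a shift of $t$ to remove $\delta g_{tI}$. Both gauge parameters are determined algebraically. Such conditions may be imposed in the action, because the omitted equations follow from the Noether identities~\cite{MST}.

Appendix~\ref{appA} shows that the second-order action is
\begin{equation}
 S_2=\frac1{8\pi}\int dt\,d\rho\,(\mathcal T-\mathcal V-a\mathcal H_1),
 \label{S2}
\end{equation}
where, with $\mathcal G=\kappa-2v\nu+2\phi'\chi$,
\begin{align}
 \mathcal T={}&\frac{r^2}A\left[\frac\mu{4\Lambda}\dot\psi^2+\dot\chi^2+\frac w\Lambda\dot u^2
 +\frac{\Lambda\Delta}4\left(\frac{\dot\kappa}\Lambda+\frac p\Delta\right)^2-p\,\dot{\mathcal G}\right],\label{T}\\
 \mathcal V={}&\frac{\mu\Delta}{4\Lambda}(\psi'+\kappa)^2+\frac{w\Delta}\Lambda(u'+\kappa)^2
 +\Lambda(\nu^2+\chi^2)+s\mathcal Q\nonumber\\
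 &-\frac\Delta4\kappa^2+r^2\kappa(A\nu)'+\Delta\left(\chi'^2-4\phi'\nu\chi'-2\phi'\kappa\chi\right),\label{V}\\
 \mathcal H_1={}&(\Delta\mathcal G)'+\tfrac12(\mu\psi+4wu+m\kappa)-\Lambda\nu .\label{H1}
\end{align}
For $\ell=0$ the terms with a factor $1/\Lambda$ are omitted.

\subsection{$\ell=0$ mode: dilaton}

The equation for $p$ is $\dot{\mathcal G}=0$. At nonzero frequency it gives $\nu=\phi'\chi/v$, and then $\mathcal H_1=0$. After an integration by parts the Lagrangian is $r^2\dot\chi^2/A-\mathcal V_0$, with
\begin{equation}
 \mathcal V_0=\Delta\chi'^2+\left\{\left(\frac{Aq^2}{\rho+\sigma}\right)'+s\left[2-j(1+y^2)\right]\right\}\chi^2 .
 \label{V0}
\end{equation}

\subsection{$\ell\ge1$ modes: gravitational-dilaton-electromagnetic sector}

One gauge freedom remains. It is generated by $\epsilon Y\partial_\rho+(2v\epsilon/\Lambda)\hat\nabla^IY\partial_I$, together with a compensating shift of $t$, and acts as
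\begin{equation}
 \delta\psi=\delta u=-2v\epsilon,\qquad \delta\chi=\phi'\epsilon,\qquad
 \delta\nu=\epsilon'-\frac{A'}{2A}\epsilon,\qquad
 \delta\kappa=(2v\epsilon)'+\frac\Lambda\Delta\epsilon .
 \label{gauge}
\end{equation}
Hence $\delta\mathcal G=D\epsilon/\Delta$. Since $D>0$, the condition $\mathcal G=0$ fixes $\epsilon$ algebraically, also for $\ell=1$.

In this gauge the equation for $p$ gives $p=-\Delta\dot\kappa/\Lambda$. The equation for $\nu$ determines $a$, and the constraint $\mathcal H_1=0$ gives
\begin{equation}
 \nu=\frac{J-2m\phi'\chi}{2D},\qquad \kappa=\frac{vJ-2\Lambda\phi'\chi}D,\qquad J=\mu\psi+4wu .
 \label{nukappa}
\end{equation}
The amplitudes $(\psi,\chi,u)$ are now unconstrained. Each solution of their equations gives a solution of all the linearized field equations, and conversely.

We insert $\kappa=2v\nu-2\phi'\chi$ in the second line of \eqref{V} and integrate the $(A\nu)'$ term by parts, using \eqref{bg}. The reduced Lagrangian is
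\begin{align}
 \mathcal L={}&\frac{r^2}A\left(\frac\mu{4\Lambda}\dot\psi^2+\dot\chi^2+\frac w\Lambda\dot u^2\right)-\mathcal V_\ell,\label{Lred}\\
 \mathcal V_\ell={}&\frac{\mu\Delta}{4\Lambda}(\psi'+\kappa)^2+\frac{w\Delta}\Lambda(u'+\kappa)^2+\Delta(\chi'-\phi'\nu)^2\nonumber\\
 &+D\nu^2-2\Delta v\phi'\nu\chi+(\Lambda+3\Delta\phi'^2)\chi^2+s\mathcal Q .\label{Vred}
\end{align}
We write $E=\int\mathcal V_\ell\,d\rho$ for the potential energy.

Define $dr_*=d\rho/A$ and $\Psi=r\,(\sqrt{\mu/4\Lambda}\,\psi,\ \chi,\ \sqrt{w/\Lambda}\,u)^{\mathsf T}$, without the first entry if $\ell=1$. Put $\hat J=\mu\psi'+4wu'$. The terms of $\mathcal V_\ell$ that are linear in derivatives are
\[
 \frac\Delta{2\Lambda D}\left[v\hat JJ-2\Lambda\phi'(\hat J\chi+J\chi')+4\Lambda m\phi'^2\chi'\chi\right].
\]
This is a symmetric bilinear form in the fields and their derivatives. Therefore
$\mathcal V_\ell=A|\Psi'|^2+2A\Psi'^{\mathsf T}\mathsf S\Psi+\Psi^{\mathsf T}\mathsf P\Psi$
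with real symmetric matrices $\mathsf S$ and $\mathsf P$. For time dependence $e^{-i\omega t}$ we obtain
\begin{equation}
 -\frac{d^2\Psi}{dr_*^2}+\mathsf V\Psi=\omega^2\Psi,\qquad \mathsf V=A\left[\mathsf P-(A\mathsf S)'\right].
 \label{master}
\end{equation}
By Lemma~\ref{lem1}(a,c), the matrix $\mathsf V/A$ is smooth up to the horizon and is $O(\rho^{-2})$ at infinity. So $\mathsf V$ is integrable in $r_*$ and vanishes at both ends. The monopole equation has the same form, with $\Psi=r\chi$.

As a check, consider Schwarzschild with $\ell\ge2$, where $D=\mu+6M/r$. The $\psi$ equation then has the potential
\[
 A\,\frac{\mu^2\Lambda r^3+6\mu^2Mr^2+36\mu M^2r+72M^3}{r^3(\mu r+6M)^2},
\]
which is Zerilli's~\cite{Zerilli}.

For $\ell\ge2$, our variables are related to the Regge-Wheeler amplitudes $(K,R_h,\phi_1,u_4)$ of Ref.~\cite{TypeII} by
\begin{equation}
 \psi=2v\epsilon_0-K,\qquad \chi=\frac{\phi_1}r-\phi'\epsilon_0,\qquad u=\psi+\frac{\Lambda u_4}{Q_m},\qquad
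 \epsilon_0=\frac{i\Lambda Ar'R_h-mK}{2D}.
\end{equation}
Here we used \eqref{gauge} and the first-order equation for $K$ given there. The inverse map follows from $\epsilon_0=-\Delta(\psi'+\kappa)/\Lambda$. Ingoing and outgoing waves thus correspond in the two descriptions. We do not use the reduced dipole equations of that reference.

\subsection{Type I sector}

Let $x^a=(t,\rho)$, and define $\xi^I$ by $\iota_\xi\varepsilon=dY$. In the Regge-Wheeler gauge, a Type I perturbation replaces $d\theta^I$ by $d\theta^I+\xi^Ik_a\,dx^a$ in the metric. It also adds $Y(e_a-Q_mk_a)\,dx^a$ to the gauge potential. With $\hat k=\dot k_\rho-k_t'$ and $\hat e=\dot e_\rho-e_t'$, the Lagrangian is (Appendix~\ref{appA})
\begin{equation}
 \mathcal L_{\rm I}=\frac\Lambda4r^4\hat k^2+r^2Z(\hat e-Q_m\hat k)^2-M_1k_ak^a-M_2e_ae^a,
 \qquad M_1=\frac{\Lambda\mu r^2}4,\quad M_2=\Lambda W .
 \label{LI}
\end{equation}
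Define $\Pi_2=r^2Z(\hat e-Q_m\hat k)$ and $\Pi_1=\Lambda r^4\hat k/4-Q_m\Pi_2$. The field equations are
\[
 M_1k_t=-A\Pi_1',\qquad AM_1k_\rho=-\dot\Pi_1,\qquad M_2e_t=-A\Pi_2',\qquad AM_2e_\rho=-\dot\Pi_2 .
\]
Substituting them in $\hat k$ and $\hat e$ gives the Euler-Lagrange equations of $\sum_i\dot\Pi_i^2/(AM_i)-\mathcal V_{\rm I}$, where
\begin{equation}
 \mathcal V_{\rm I}=\sum_{i=1}^2\frac{A\Pi_i'^2}{M_i}+\frac{4(\Pi_1+Q_m\Pi_2)^2}{\Lambda r^4}+\frac{\Pi_2^2}{r^2Z}.
 \label{VI}
\end{equation}
If $Z_h>0$, the variables $\Psi_i=\Pi_i/\sqrt{M_i}$ obey an equation of the form \eqref{master}, with the same properties.

For $\ell=1$ we have $M_1=0$, so $\Pi_1$ is constant. It vanishes at nonzero frequency and is dropped from \eqref{VI}. For $\ell=0$ the only perturbation is a constant electric charge.

\section{Analytic methods}
\label{sec4}

\subsection{Spectral criterion}

By a \emph{nondamped mode} we mean a nonzero solution of \eqref{master} with $\omega\ne0$ and $\operatorname{Im}\omega\ge0$ that satisfies the QNM conditions $\Psi\sim e^{\pm i\omega r_*}$ as $r_*\to\pm\infty$. The black hole is \emph{mode stable} if no sector has such a mode.

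\begin{lemma}\label{lem2}
If the potential energy is nonnegative for all smooth, compactly supported $\Psi$, there is no nondamped mode. Otherwise there is a mode with $\omega=i\Gamma$ and $\Gamma>0$, and the largest growth rate satisfies
$-\Gamma^2=\inf\big(E/\int|\Psi|^2dr_*\big)$.
\end{lemma}

\begin{proof}
The operator in \eqref{master} is self-adjoint on $L^2(dr_*)$. Its quadratic form is $E$, compactly supported functions form a core, and its essential spectrum is $[0,\infty)$. A mode with $\operatorname{Im}\omega>0$ is square integrable, so $\omega^2$ is a negative eigenvalue. Conversely, an eigenfunction with eigenvalue $-\Gamma^2$ behaves as $e^{-\Gamma|r_*|}$, which is the QNM condition for $\omega=i\Gamma$. The min-max principle proves the claims for $\operatorname{Im}\omega>0$.

For real $\omega\ne0$, let $a_\pm$ be the asymptotic amplitudes. Conservation of $\operatorname{Im}(\Psi^\dagger d\Psi/dr_*)$ gives $\omega|a_+|^2=-\omega|a_-|^2$, so $a_+=0$. Since $\mathsf V$ is integrable, $\Psi=0$.
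\end{proof}

\subsection{Inverse mean curvature gauge}

The gauge $\mathcal G=0$ makes the kinetic energy diagonal, but the sign of $E$ is easier to see in the gauge $\kappa=0$. There the spheres expand uniformly along their normals. They therefore form an inverse mean curvature flow, as in Geroch's argument~\cite{Geroch}.

\begin{lemma}\label{lem3}
Let $\ell\ge1$, and let $(\psi,\chi,u)$ be smooth and compactly supported. Then there are smooth functions $\tilde\chi=O(\rho^{-2})$ and $\tilde u=O(\rho^{-1})$, vanishing near the horizon, such that
\begin{equation}
 E\ \ge\ \int\left\{\frac{w\Delta}\Lambda\tilde u'^2
 +\Delta\left[1-\frac{\hat A(1-y)^2}\Lambda\right]\tilde\chi'^2
 +\Lambda\tilde\chi^2+s\mathcal Q(\tilde u,\tilde\chi)\right\}d\rho .
 \label{bound}
\end{equation}
\end{lemma}

\begin{proof}
With $\nu$ and $\kappa$ given by \eqref{nukappa}, we have $\mathcal H_1=0$ and $E=\int\mathcal V\,d\rho$. The static part $\int(\mathcal V+a\mathcal H_1)\,d\rho$ of \eqref{S2} is the second variation of a diffeomorphism-invariant functional at a critical point. It is therefore invariant under \eqref{gauge} for compactly supported $\epsilon(\rho)$, with $\delta a=\epsilon'$. The constraint $\mathcal H_1$ is invariant too. Hence $\int\mathcal V\,d\rho$ is unchanged when $\mathcal H_1=0$.

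Now solve
\[
 (2v\epsilon)'+\frac\Lambda\Delta\epsilon=-\kappa
\]
outward, with $\epsilon=0$ near the horizon. Since $2v\Delta=2\rho+O(1)$, we have $2v\epsilon=O(\rho^{-\Lambda/2})$ at large $\rho$. Thus $\epsilon=O(1)$, $\epsilon'=O(\rho^{-1})$ and $\epsilon''=O(\rho^{-2})$.

Cut $\epsilon$ off smoothly on $L\le\rho\le2L$. On this interval the transformed $\psi,u,\nu$ are $O(L^{-1})$ and $\chi,\kappa$ are $O(L^{-2})$. Each derivative gives one more factor $L^{-1}$. So $\mathcal V=O(L^{-2})$ there, and the interval contributes $O(L^{-1})$. Letting $L\to\infty$ shows that $E$ equals the integral of \eqref{V} for the transformed fields, which have $\tilde\kappa=0$.

Finally, drop the nonnegative term in $\tilde\psi'^2$ and use
\[
 \Lambda\tilde\nu^2-4\Delta\phi'\tilde\nu\tilde\chi'\ge-\frac{4\Delta^2\phi'^2}\Lambda\tilde\chi'^2,
 \qquad 4\Delta\phi'^2=\hat A(1-y)^2 .\qedhere
\]
\end{proof}

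The metric amplitudes have disappeared from \eqref{bound}. Both gradient terms are nonnegative by Lemma~\ref{lem1}. We will estimate them with the $S$-deformation, or Hardy inequality,
\begin{equation}
 \int Pg'^2d\rho\ \ge\ \int\left(S'-\frac{S^2}P\right)g^2d\rho .
 \label{hardy}
\end{equation}
It holds if $P>0$ and $Sg^2$ vanishes at both ends, as one sees by expanding $P(g'+Sg/P)^2\ge0$.

\section{Stability results and discussion}
\label{sec5}

\subsection{The stable region}

\begin{theorem}\label{thm1}
(i) If $\lambda_h\le1$, there is no nondamped Type II mode for any $\ell\ge0$. This includes all black holes with $\zeta\le0$.

(ii) If $\lambda_h<3$ and $Z_h>0$, there is no nondamped Type I mode for any $\ell\ge0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem2} it suffices to show that the potential energy is nonnegative. For Type I this is evident from \eqref{VI}. For Type II we consider three cases.

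\emph{Case 1: $\ell=0$.} Lemma~\ref{lem1}(b) gives $A'\ge0$, $A\le y$ and $q<2M$. Hence
\[
 \left(\frac{Aq^2}{\rho+\sigma}\right)'\ge-\frac{2y}{(1+y)^2}\frac{q^2}{\rho^2}\ge-\frac{q^2}{2\rho^2}\ge-s .
\]
Also $j(1+y^2)<1$, because $\lambda<3$ and $c\ge3(1+y^2)$. So $\mathcal V_0\ge0$. This holds in the whole ghost-free region.

\emph{Case 2: $\ell\ge1$ and $\zeta\le0$.} We drop the tildes in \eqref{bound}. Lemma~\ref{lem1}(e) gives $\Lambda\ge s(2+|j|)$. By \eqref{Q},
\[
 \Lambda\chi^2+s\mathcal Q\ge s\left[(1+3|j|)u^2-4\sqrt{1+j^2}\,|u\chi|+(4+2|j|)\chi^2\right].
\]
This is nonnegative, since $(1+3|j|)(4+2|j|)\ge4(1+j^2)$.

\emph{Case 3: $\ell\ge1$ and $0<\lambda_h\le1$.} Here a pointwise argument cannot work. When $\lambda_h=1$, the $u^2$ coefficient of $\mathcal Q$ vanishes at the horizon while the $u\chi$ coefficient does not. We must use the gradient terms. Put
\[
 N=\tau^4=\frac\lambda{\lambda_h}=x^4\frac c{c_h},\qquad \bar y=1-y .
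\]
Lemma~\ref{lem1}(a,b,d) gives
\begin{equation}
 \lambda\le N\le x^3,\qquad x\le\tau\le1,\qquad 1-x\le\hat A\le1,\qquad
 \sigma\tau'=-\tau\left(1-\frac\delta4\right).
 \label{tau}
\end{equation}

\emph{Step 1: the dilaton gradient.} The coefficient of $\chi'^2$ in \eqref{bound} is at least
$\sigma^2\hat A(1-\hat A/2)\ge\sigma^2(1-x^2)/2$. Apply \eqref{hardy} with $P=\sigma^2(1-x^2)/2$ and $S=\sigma_h(1-x)/2$. Then
\[
 S'-\frac{S^2}P=\frac{x^2}2-\frac{x^2(1-x)}{2(1+x)}=\frac{x^3}{1+x}\ge\frac N2 .
\]

\emph{Step 2: eliminating the dilaton.} We have $j(1-y^2)\le N\bar y/3$, $j(1+y^2)\le N/3$ and $s\le\bar y/2$. Therefore
\begin{align*}
 \left(\Lambda+\frac N2\right)\chi^2+s\mathcal Q
 &\ge s(1-N)u^2-4s\left(1+\frac{N\bar y}3\right)|u\chi|+\left(\Lambda+2s+\frac N3\right)\chi^2\\
 &\ge\frac s\Lambda\left[\Lambda(1-N)-G\right]u^2,\qquad
 G=\frac{4s\Lambda(1+N\bar y/3)^2}{\Lambda+2s+N/3}.
\end{align*}
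For $\Lambda\ge6$ we use $G\le2\bar y(1+N/3)^2\le\bar y(2+14N/9)$.

For $\Lambda=2$, note that $G$ increases with $s$, so that
\[
 G\le\frac{4\bar y(1+N\bar y/3)^2}{2+\bar y+N/3}.
\]
The right side is convex in $N$ and lies below its chord on $[0,1]$. Its values at $N=0$ and $N=1$ satisfy
\[
 \frac{4\bar y}{2+\bar y}=\frac43\bar y+\frac{4\bar y(1-\bar y)}{3(2+\bar y)}\le\frac43\bar y+\frac16,
 \qquad
 \frac{4\bar y(3+\bar y)^2}{3(7+3\bar y)}\le\frac{32}{15}\bar y .
\]
Thus $\Lambda(1-N)-G\ge\mathcal R$, where
\begin{equation}
 \mathcal R=\begin{cases}
 \frac{11}6(1-N)-\bar y\left(\frac43+\frac45N\right),&\Lambda=2,\\[3pt]
 6(1-N)-\bar y\left(2+\frac{14}9N\right),&\Lambda\ge6 .
 \end{cases}
 \label{R}
\end{equation}
So far we have shown that $\Lambda E\ge\int(w\Delta u'^2+s\mathcal Ru^2)\,d\rho$.

\emph{Step 3: the electromagnetic gradient.} By \eqref{tau},
\[
 w\Delta\ge s\sigma^2(1-\tau)\left(1-\frac N3\right)\ge P\equiv\frac{s\sigma^2(1-\tau)}{1+N/2}.
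\]
Apply \eqref{hardy} with $S=k\,s\sigma\tau(1-\tau)$, where $k=7/3$ for $\Lambda=2$ and $k=4$ for $\Lambda\ge6$. Since $(s\sigma)'=s(1-2y)$,
\[
 S'=ks\left[\tau^2-2y\tau(1-\tau)+\frac\delta4\tau(1-2\tau)\right].
\]
The last term in the bracket is at least $-y\tau^3/3$, because $1-2\tau\ge-\tau^2$ and $0\le\delta\le4y/3$. We conclude that $\Lambda E\ge\int s\,\mathcal P u^2d\rho$, with
\begin{equation}
 \mathcal P(\tau,y)=\mathcal R+k\tau^2-ky\left[2\tau(1-\tau)+\frac{\tau^3}3\right]
 -k^2\tau^2(1-\tau)\left(1+\frac{\tau^4}2\right).
 \label{P}
\end{equation}
This function is affine in $y$. Appendix~\ref{appB} shows that it is positive at $y=0$ and at $y=1$ for $0<\tau\le1$. Hence $E\ge0$.
\end{proof}

\subsection{Growing modes}

\begin{theorem}\label{thm2}
Let $1<\lambda_h<3$.

(i) Every sufficiently large $\ell$ has a growing Type II mode. The largest growth rate $\Gamma_\ell$ obeys
\begin{equation}
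 \lim_{\ell\to\infty}\frac{\Gamma_\ell^2}{\ell^2}=\Gamma_*^2\equiv
 \max_{\rho\ge\rho_h}\frac{3A(\lambda-1)}{r^2(3-\lambda)}>0 .
\end{equation}

(ii) If $Q_m^2\le2M^2/5$ and $\lambda_h\ge9/4$, every $\ell\ge2$ has a growing mode.

(iii) At fixed $M$ and $\zeta>0$, if $|Q_m|$ is close enough to the ghost boundary $Q_c$, every $\ell\ge1$ has a growing mode.
\end{theorem}

\begin{proof}
We use trial data with $\psi=\chi=0$. Then $\nu=2wu/D$ and $\kappa=2v\nu$. Since $\Delta(v^2+\phi'^2)=\hat A(1+y^2)/2\le1$, Eq.~\eqref{Vred} gives
\begin{equation}
 \Lambda E\le\int\left[w\Delta\left(u'+\frac{4vw}Du\right)^2
 +\frac{4\Lambda(D+1)}{D^2}w^2u^2+\Lambda s(1-\lambda)u^2\right]d\rho .
 \label{trial}
\end{equation}
The norm of these data is $\int|\Psi|^2dr_*=\Lambda^{-1}\int(r^2w/A)u^2d\rho$.

(i) Fix $u$ with support close to a point where the maximum $\Gamma_*^2$ is attained. As $\Lambda\to\infty$, the first two terms of \eqref{trial} stay bounded. Lemma~\ref{lem2} and a shrinking of the support give $\liminf\Gamma_\ell^2/\Lambda\ge\Gamma_*^2$.

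For the reverse bound take arbitrary data. Drop the first line of \eqref{Vred}, and minimize the rest over $\nu$ and $\chi$ as independent variables. Since $D\ge\mu$ and $2\Delta v|\phi'|\le1$, we get $\mathcal V_\ell\ge s(1-\lambda-C/\Lambda)u^2$ for large $\Lambda$, with $C$ independent of $\Lambda$. The function $sA/(r^2w)$ is bounded. Hence $\Gamma_\ell^2\le\Lambda\Gamma_*^2+O(1)$.

(ii) The hypothesis and $\rho_h\ge2M$ give $y\ge4/5$ and $s\le1/10$. Equation~\eqref{param} then gives $\rho_h<2.02M$. With $z=\rho_h/\rho$ we have
\[
 w\le s=s_hz^2,\qquad \Delta\le\rho^2(1-0.99z),\qquad \lambda\ge\lambda_hx^4\ge\lambda_hz^5 .
\]
The last step uses $d\ln\sigma/d\ln\rho=1/y\le5/4$.

Take $u=z^3$. Since $D\ge\mu\ge4$, we have $0\le4vw/D\le3/\rho$ and $4\Lambda(D+1)/D^2\le15/2$. Thus
\begin{align*}
 \frac{\Lambda E}{s_h\rho_h}
 &\le\int_0^1\left[9(1-0.99z)z^6+\frac34z^8+\Lambda(1-\lambda_hz^5)z^6\right]dz\\
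 &<0.26+\Lambda\left(\frac17-\frac{\lambda_h}{12}\right)\le0.26-\frac{30}{112}<0 .
\end{align*}
This $u$ does not have compact support. Multiplying it by a smooth cutoff function of $r_*/L$ changes $E$ by an amount that tends to zero as $L\to\infty$, so Lemma~\ref{lem2} applies.

(iii) Let $u$ be supported close to the horizon, where $m<0$ and $\lambda>1$. There $D\ge\Lambda\ge2$. For every $\ell\ge1$, the right side of \eqref{trial} is then at most
\[
 I[u]=\int\left[w\Delta\left(|u'|+2vw|u|\right)^2+6w^2u^2+2s(1-\lambda)u^2\right]d\rho .
\]
Evaluate $I$ on the limiting background $\lambda_h=3$, where $w_h=0$. From \eqref{Ahat} and Lemma~\ref{lem1}(a,d),
\[
 w_h'=\frac{s_h(4-\delta_h)}{\sigma_h}\le\frac{4s_h}{\sigma_h},\qquad
 \Delta_h'=\sigma_h\left[1+\frac{(3+2y_h)s_h}{c_h}\right]\le\frac32\sigma_h .
\]
Take $u=u_0(z)$ with $z=(\rho-\rho_h)/d$ and $u_0\in C_c^\infty(0,\infty)$. As $d\to0$,
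\[
 I[u]\le d\,s_h\int_0^\infty\left[6z^2\left(\frac{du_0}{dz}\right)^2-4u_0^2\right]dz+O(d^2).
\]
The infimum of $\int z^2(du_0/dz)^2dz\big/\int u_0^2dz$ is the Hardy constant $1/4$. So $I[u]<0$ for a suitable $u_0$ and small $d$. For this fixed $u$, the inequality persists at nearby charges by continuity.
\end{proof}

\subsection{Comparison with the numerical spectra}

Theorems~\ref{thm1} and \ref{thm2}(i) prove the criterion \eqref{criterion}. For $\zeta>0$, the stable ghost-free black holes are exactly those with $|Q_m|\le Q_s$. Table~\ref{tab1} compares $Q_s$ with the ghost boundary.

\begin{table}[h]
\caption{The stability boundary $Q_s$, from Eq.~\eqref{param} with $\lambda_h=1$, and the ghost boundary $Q_c$ from Ref.~\cite{TypeII}. The value of $Q_s$ at $\zeta=M^2$ agrees with the local bound $0.443105M$ of Ref.~\cite{TypeI}.}
\label{tab1}
\begin{tabular}{ccccc}
\toprule
$\zeta/M^2$ & $0.5$ & $1$ & $2$ & $3$\\
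\midrule
$Q_s/M$ & 0.564 & 0.443 & 0.335 & 0.281\\
$Q_c/M$ & 0.766 & 0.643 & 0.516 & 0.445\\
\bottomrule
\end{tabular}
\end{table}

Consider $M=1$, $\zeta=1$ and $Q_m=0.6$, a point tabulated in Ref.~\cite{TypeII}. Here $A(2.015)>0$, so $\rho_h<2.015$ and $\lambda_h>\lambda(2.015)>2.39$. By Theorem~\ref{thm2}(ii), this black hole has a growing mode at every $\ell\ge2$.

This does not contradict the quadrupole frequencies reported there. Those belong to oscillatory branches continued from Schwarzschild. By the proof of Lemma~\ref{lem2}, a growing mode has a purely imaginary frequency, so it lies on a different branch.

\section{Conclusions and Discussions}
\label{sec6}

We have classified the ghost-free, asymptotically flat dEH black holes by their mode stability. For $\zeta\le0$ all of them are mode stable, including the extremal ones. For $\zeta>0$ they are mode stable exactly when $\lambda_h\le1$. The Type I sector and the monopole are stable throughout the ghost-free region. In the band $1<\lambda_h<3$ the Type II growth rates are unbounded in $\ell$, so the linearized initial value problem is ill-posed there. Close to the ghost boundary the instability affects every $\ell\ge1$, and it cannot be removed by a cutoff on high multipoles. Ringdown predictions for $\zeta>0$ should therefore be restricted to $|Q_m|\le Q_s$.

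Our results concern linear modes of nonzero frequency. We have not classified stationary perturbations, and we make no claim about decay rates, derivative growth on an extremal horizon, or nonlinear stability. We have also not determined the lowest unstable multipole at each point of the band. The anti-de Sitter solutions~\cite{AdS} require a separate analysis, because the bound $\hat A\le1$ fails for them.

\appendix

\section{Second-order action}
\label{appA}

In Type II, $F\tilde F$ vanishes at first order, so its square does not contribute. To second order, the ADM form of \eqref{action} is
\[
 8\pi S=\int d^4x\sqrt{-g}\left[\tfrac12(K_{ij}K^{ij}-K^2)+(\partial_n\phi)^2+W|\mathbf E|^2-\mathcal H\right],
\]
\[
 \mathcal H=-\tfrac12{}^{(3)}\!R+|\nabla\phi|^2+U(\phi,|\mathbf B|),
\]
where $\partial_n$ is the derivative along the unit normal to the time slices. For \eqref{ansatz} we have $\sqrt{-g}=r^2\sqrt\Omega\,(1+aY)$, and $\mathcal H=0$ on the background. Thus $\mathcal H_1Y$ is the first-order part of $r^2\mathcal H$, and $\mathcal V$ is the angular integral of its second-order part. We use $\int|\hat\nabla Y|^2=\Lambda$ and $\int Y_{IJ}Y^{IJ}=\Lambda\mu/2$.

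\subsection{Potential terms}

Let $\partial_\perp=\partial_\rho-X^I\partial_I$ and $\Theta=2v-\hat\nabla_IX^I=2v+\kappa Y$. In a time slice, the spheres have mean curvature $\sqrt{\mathcal A}\,\Theta$. Denote their Gauss curvature by $K_\gamma$ and their trace-free second fundamental form by $\Sigma$. The Gauss equation and the variation formula for the mean curvature give
\begin{align}
 \mathcal H={}&-K_\gamma+\tfrac12|\Sigma|^2+\tfrac34\mathcal A\Theta^2+\mathcal A\,\partial_\perp\Theta
 +\tfrac12\Theta\,\partial_\perp\mathcal A+\mathcal A^{1/2}\nabla_\gamma^2\mathcal A^{-1/2}\nonumber\\
 &+\mathcal A(\partial_\perp\phi)^2+|\nabla_\gamma\phi|^2+U .
 \label{Hfull}
\end{align}
To first order, $\delta K_\gamma=-\mu\psi Y/2r^2$ and $\Sigma^I{}_J=-\sqrt A\,(\psi'+\kappa)Y^I{}_J/\Lambda$. The normal magnetic field is exactly $b(1+uY)$. The tangential field has square $Q_m^2A(u'+\kappa)^2|\hat\nabla Y|^2/(\Lambda^2r^2)$ at leading order, and enters $U$ with coefficient $W$.

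The first-order part of \eqref{Hfull} gives
\begin{align*}
 \mathcal H_1={}&\tfrac\mu2\psi-\Lambda\nu+2wu+\Delta\kappa'+r^2\left(3vA+\tfrac12A'\right)\kappa\\
 &-2r^2v(A\nu)'-2\Delta(v^2-\phi'^2)\nu+2\Delta\phi'\chi'+r^2U_\phi\chi .
\end{align*}
By \eqref{bg} this equals \eqref{H1}.

At second order, $K_\gamma$ drops out by the Gauss-Bonnet theorem. For any function $g$, the expression $r^2(\partial_\perp g+\Theta g)$ is a total derivative. Taking $g=\mathcal A\Theta$, we replace the three terms containing $\Theta$ by
$-\frac14\mathcal A\Theta^2-\frac12\Theta\,\partial_\perp\mathcal A$. After angular integration, the second-order parts are
\begin{align*}
 -\tfrac14\mathcal A\Theta^2&\to-\tfrac14A\kappa^2+2vA\nu\kappa, &
 -\tfrac12\Theta\,\partial_\perp\mathcal A&\to\kappa(A\nu)'-2vA\nu\kappa,\\
 \mathcal A^{1/2}\nabla_\gamma^2\mathcal A^{-1/2}&\to\Lambda\nu^2/r^2, &
 \mathcal A(\partial_\perp\phi)^2&\to A(\chi'^2-4\phi'\nu\chi'-2\phi'\kappa\chi).
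\end{align*}
Adding the terms from $\Sigma$, $|\nabla_\gamma\phi|^2$ and $U$ gives \eqref{V}.

\subsection{Kinetic terms}

Up to an overall sign, $\sqrt A\,K_{ij}$ has the following orthonormal components:
\begin{align*}
 \text{radial: }&\left(\dot\nu-p'+\frac{A'p}{2A}\right)Y, &
 \text{angular trace: }&-2vpY,\\
 \text{mixed: }&\frac{\sqrt\Delta}2\left(\frac{\dot\kappa}\Lambda-\frac p\Delta\right)\hat\nabla_IY, &
 \text{trace-free: }&-\frac{\dot\psi}\Lambda Y_{IJ}.
\end{align*}
Including the dilaton and the electric field, we find
\begin{align*}
 \frac A{r^2}\mathcal T={}&\frac\mu{4\Lambda}\dot\psi^2+\frac w\Lambda\dot u^2+(\dot\chi-\phi'p)^2
 +\frac{\Lambda\Delta}4\left(\frac{\dot\kappa}\Lambda-\frac p\Delta\right)^2\\
 &+2vp\left(\dot\nu-p'+\frac{A'p}{2A}\right)-v^2p^2 .
\end{align*}
We integrate the $pp'$ term by parts, using $(r^2v/A)'=(r^2/A)(v^2-\phi'^2-vA'/A)$. This cancels all $p^2$ terms outside the last square of the first line. The remaining cross terms are $p(2v\dot\nu-2\phi'\dot\chi)=p(\dot\kappa-\dot{\mathcal G})$, which gives \eqref{T}.

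\subsection{Type I}

The vector $\xi^I$ is divergence-free, so $\sqrt{-g}$ and the dilaton kinetic term are unchanged. The Kaluza-Klein formula for the curvature gives
\[
 \delta R=\tfrac12r^2|\xi|^2\hat k^2-\tfrac14k_ak^a\,|\mathcal L_\xi\Omega|^2,
 \qquad \int|\xi|^2=\Lambda,\qquad \int|\mathcal L_\xi\Omega|^2=2\Lambda\mu .
\]
In the frame $(\partial_a-k_a\xi^I\partial_I,\ \partial_I)$, the mixed components of $F$ are $-e_a\hat\nabla_IY$, and the radial electric field is $E_r=(\hat e-Q_m\hat k)Y$. Hence
\[
 \frac{\mathcal F}2=b^2+\frac{e_ae^a|\hat\nabla Y|^2}{r^2}-E_r^2,\qquad (F\tilde F)^2=16b^2E_r^2 .
\]
Substitution in \eqref{action} gives \eqref{LI}.

\section{Positivity of the polynomials}
\label{appB}

Equations~\eqref{R} and \eqref{P} give
\begin{align*}
 \Lambda=2:&& 90\,\mathcal P(\tau,0)&=45-280\tau^2+490\tau^3-237\tau^4-245\tau^6+245\tau^7,\\
 && 18\,\mathcal P(\tau,1)&=33-84\tau+28\tau^2+84\tau^3-33\tau^4-49\tau^6+49\tau^7,\\
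 \Lambda\ge6:&& \tfrac94\,\mathcal P(\tau,0)&=9-27\tau^2+36\tau^3-17\tau^4-18\tau^6+18\tau^7,\\
 && \tfrac32\,\mathcal P(\tau,1)&=9-12\tau-6\tau^2+22\tau^3-9\tau^4-12\tau^6+12\tau^7 .
\end{align*}
Set $\tau=1/(1+z)$ with $z\ge0$, and multiply by $(1+z)^7$. In the same order, the coefficients of $1,z,\dots,z^7$ are
\[
 \begin{array}{rrrrrrrr}
 18&-81&374&498&665&665&315&45\\
 28&55&118&58&119&217&147&33\\
 1&3&84&172&216&162&63&9\\
 4&10&54&94&127&111&51&9
 \end{array}
\]
Only one coefficient is negative, and $18-81z+374z^2>0$ because $81^2<4\cdot18\cdot374$. All four polynomials are therefore positive for $0<\tau\le1$.

\end{document}
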